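\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbf{C}}}
\def\R{{\mathbf{R}}}
\DeclareMathOperator{\per}{per}
\newcommand{\statement}[2]{\par\medskip\noindent{\bf #1.} {\em #2}\par\medskip}
\newcommand{\done}{\hfill$\Box$\par\medskip}
\begin{document}
\title{A short proof of the B. and M. Shapiro conjecture for rational
functions by means of permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Eremenko and Gabrielov says that a rational function with only
real critical points becomes real after a fractional-linear change of its
values. We prove it by computing one permanent in two ways.
The argument uses only linear algebra, and it treats simple and multiple
critical points alike. Together with Pieri's formula, it also gives the
number of classes of rational functions with prescribed real critical points.
\end{abstract}

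B. and M. Shapiro conjectured that a $p$-dimensional space of complex
polynomials has a real basis whenever all roots of its Wronskian are real.
This paper is about the case $p=2$. If $f_1$ and $f_2$ have no common root,
then the roots of
$$W(f_1,f_2)=f_1f_2'-f_1'f_2=-f_2^2\,(f_1/f_2)'$$
are the finite critical points of $g=f_1/f_2$, with the same multiplicities.
We say that $g$ is {\em equivalent} to $\phi\circ g$ for every
fractional-linear $\phi$. In these terms the case $p=2$ reads as follows.

\statement{Theorem 1}{A non-constant rational function with no critical
points outside $\R\cup\{\infty\}$ is equivalent to a function with real
coefficients.}

Eremenko and Gabrielov proved this in \cite{EG1}, and again, by more
elementary means, in \cite{EG2}. Both proofs construct so many real
functions with given simple critical points that Goldberg's upper bound
\cite{Gold} leaves no room for others, and then pass to a limit.
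The proofs of Peltola and Wang \cite{PW} and of Lobato do Nascimento
\cite{Lob} also rest on this bound.
The conjecture for all $p$ is a theorem of Mukhin, Tarasov and Varchenko
\cite{MTV}. Their proof, like its later versions \cite{Pur,KP}, relates the
spaces with a given Wronskian to the joint spectrum of a family of commuting
self-adjoint operators. Levinson and Purbhoo \cite{LP} gave another proof,
by computing a topological degree.

The proof below deals with one given function $g$. It involves no counting,
no deformation of $g$, and no commuting operators.
We normalize $g$ and compare it with $g^*(z)=\overline{g(\overline z)}$.
The derivative of $g-g^*$ vanishes at the critical points of $g$.
If $g\neq g^*$, this makes a certain permanent equal to zero. But up to a
non-zero factor the same permanent is a sum of squares of absolute values,
not all of them zero.

The same computation yields the two enumerative theorems of \cite{EG2}.

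\statement{Theorem 2}{The rational functions of degree $d\geq2$ whose
critical points are $2d-2$ given distinct real numbers form exactly
$\frac1d\binom{2d-2}{d-1}$ equivalence classes.}

More generally, let $\mu=(\mu_1,\ldots,\mu_s)$ consist of integers
$1\leq\mu_j\leq d-1$ with sum $2d-2$. The {\em Kostka number} $K_\mu$
counts the $2\times(d-1)$ arrays in which each $j$ occurs $\mu_j$ times,
the rows increase weakly, and the columns increase strictly.

\statement{Theorem 3}{Let $x_1,\ldots,x_s$ be distinct real numbers. The
rational functions of degree $d$ having a critical point of multiplicity
$\mu_j$ at $x_j$ for each $j$ form exactly $K_\mu$ equivalence classes.}

Theorem 3 is due to Eremenko, Gabrielov, M. Shapiro and Vainshtein
\cite{EGSV}. It contains Theorem 2, because $K_{(1,\ldots,1)}$ is the
Catalan number written there.

Section 1 proves Theorem 1 and relies on no other source.
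In Section 2 we deduce Theorem 3, using only Pieri's formula in addition.
We then describe the origins of the ingredients, all of which have
counterparts in the theory of the Gaudin model. The closest earlier
works are \cite{MTV} and \cite{CVD,FS}.

\section{Proof of the main theorem}

\subsection{Permanents and critical points}

The {\em permanent} of a $k\times k$ matrix is
$\per(c_{ij})=\sum_\sigma\prod_i c_{i\sigma(i)}$, where $\sigma$ runs
over all permutations of $\{1,\ldots,k\}$.

\statement{Lemma 1}{Let $F=\prod_{i=1}^k(z-t_i)$ and
$B=\prod_{j=1}^k(z-a_j)$ have no common root; multiple roots are allowed.
Put $c_{ij}=1/(a_j-t_i)$. If $B$ divides $W(P,F)$ for some polynomial
$P\neq0$ of degree less than $k$, then $\per(c_{ij})=0$.}

{\em Proof.} We first verify Borchardt's identity \cite{Bor},
\begin{equation}\label{bor}
\det(c_{ij})\,\per(c_{ij})=\det(c_{ij}^2).
\end{equation}
Expanding the determinants shows that the left side equals
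$\sum_\sigma\det(c_{ij}c_{i\sigma(j)})$. For $\sigma\neq\mathrm{id}$ the
matrix $(c_{ij}c_{i\sigma(j)})$ has linearly dependent columns, since
$$\sum_j(a_{\sigma(j)}-a_j)\,c_{ij}c_{i\sigma(j)}
=\sum_j(c_{ij}-c_{i\sigma(j)})=0\quad\mbox{for all }i.$$
Only the term $\sigma=\mathrm{id}$ survives, which gives (\ref{bor}).

Now let $L$ be the linear operator on polynomials of degree less than $k$
that sends $P$ to the remainder of $W(P,F)$ on division by $B$.
By assumption $\det L=0$, so it suffices to prove that, for any $F$ and $B$
as above,
\begin{equation}\label{det}
\det L=F(a_1)\cdots F(a_k)\,\per(c_{ij}).
\end{equation}
Both sides are continuous in the $t_i$ and $a_j$, so in proving (\ref{det})
we may take these points distinct. Then the polynomials $P_i=F/(z-t_i)$ form
a basis, evaluation at $a_1,\ldots,a_k$ is an isomorphism onto $\C^k$, and
$W(P_i,F)=P_i^2$. Hence
$$\det L=\frac{\det\big((LP_i)(a_j)\big)}{\det\big(P_i(a_j)\big)}
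=\frac{\det\big(F(a_j)^2c_{ij}^2\big)}{\det\big(F(a_j)c_{ij}\big)},$$
and (\ref{det}) follows from (\ref{bor}).
\done

\subsection{Multi-affine polynomials}

For $S\subset\{1,\ldots,n\}$ we denote the complement by $S'$, and write
$y^S=\prod_{j\in S}y_j$. For $b\in\C^n$ let
$D_b=\sum_j b_j\,\partial/\partial y_j$. If $c_1,\ldots,c_k\in\C^n$ are
the rows of a matrix $(c_{ij})$, then by the product rule
\begin{equation}\label{D}
D_{c_1}\cdots D_{c_k}(y_1\cdots y_n)
=\sum_{|S|=k}\per(c_{ij})_{1\leq i\leq k,\;j\in S}\;\,y^{S'}.
\end{equation}

\statement{Lemma 2}{Let $Q=\sum_{|S|=e}q_Sy^S$ satisfy $D_bQ=0$, where no
coordinate of $b$ is zero. If $2e>n$, then $Q=0$. If $2e=n$, then
$q_Sb^S=(-1)^eq_{S'}b^{S'}$ whenever $|S|=e$.}

{\em Proof.} Let $b_S$ be the vector obtained from $b$ by replacing the
coordinates outside $S$ with zeros. The polynomial $Q$ is constant on lines
parallel to $b$, so for $|S|=e$,
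$$q_Sb^S=Q(b_S)=Q(b_S-b)=(-1)^eQ(b_{S'}).$$
Here $Q(b_{S'})$ equals $0$ if $|S'|<e$, and $q_{S'}b^{S'}$ if $|S'|=e$.
\done

\subsection{Completion of the proof}

Let $g$ be as in Theorem 1, of degree $m+1$. The case $m=0$ is trivial, so
let $m\geq1$. After a real fractional-linear change of the independent
variable, $\infty$ is not a critical point. Then $g$ has $n=2m$ critical
points $a_1,\ldots,a_n\in\R$, listed with multiplicity.
Put $A=\prod_{j=1}^n(z-a_j)$.

Choose $t_0\in\R$ such that $g(t_0)$ is neither a critical value nor
$g(\infty)$. Passing to an equivalent function, we make $g(\infty)=0$ and
make $t_0$ a pole with residue $1$. All poles $t_0,t_1,\ldots,t_m$ are now
finite and simple, so none of them is among the $a_j$, and
\begin{equation}\label{norm}
g=\frac1{z-t_0}+\frac hf,\qquad f=\prod_{i=1}^m(z-t_i),\qquad \deg h<m.
\end{equation}
A star will denote conjugation of all coefficients.

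\statement{Proposition 1}{If $\deg P<2m$ and $A$ divides $W(P,ff^*)$,
then $P=0$.}

{\em Proof.} For $0\leq i\leq m$ let $c_i\in\C^n$ be the vector with
coordinates $c_{ij}=1/(a_j-t_i)$. None of these coordinates is zero, and the
vector $b=c_0$ is real. Consider
$$Q=D_{c_1}\cdots D_{c_m}(y_1\cdots y_n)=\sum_{|S|=m}q_Sy^S.$$
Each of the $m$ differentiations is applied to a polynomial of degree greater
than $n/2$. So $Q\neq0$, by the first part of Lemma 2.

Write $g=P_0/F_0$ with $F_0=(z-t_0)f$. Then $P_0\neq0$, $\deg P_0<m+1$, and
$A$ divides $W(P_0,F_0)$. Apply Lemma 1 with $B$ equal to the product of any
$m+1$ of the $n$ factors of $A$. It shows that all $(m+1)\times(m+1)$
submatrices of the matrix with rows $c_0,\ldots,c_m$ have permanent zero.
By (\ref{D}) this means $D_bQ=0$, and the second part of Lemma 2 gives
\begin{equation}\label{dual}
q_{S'}=(-1)^m\frac{b^S}{b^{S'}}\,q_S
=\frac{(-1)^m}{b_1\cdots b_n}\,(b^S)^2\,q_S .
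\end{equation}

Let $M$ be the $n\times n$ matrix with entries $1/(a_j-t)$, where $t$ runs
through the roots $t_1,\ldots,t_m,\overline{t_1},\ldots,\overline{t_m}$ of
$ff^*$. Since the $a_j$ are real, $M$ is well defined and its rows are
$c_1,\ldots,c_m,\overline{c_1},\ldots,\overline{c_m}$.
Group the terms of $\per M$ according to the set $S'$ of columns used by the
first $m$ rows. By (\ref{D}) and (\ref{dual}),
\begin{equation}\label{sos}
\per M=\sum_{|S|=m}q_S\,\overline{q_{S'}}
=\frac{(-1)^m}{b_1\cdots b_n}\sum_{|S|=m}|b^Sq_S|^2\neq0 .
\end{equation}
Lemma 1, with $F=ff^*$ and $B=A$, now shows that $P=0$.
\done

By (\ref{norm}) we have $g-g^*=P/(ff^*)$, where $P=hf^*-h^*f$ has degree
less than $2m$. At each root of $A$, both $g'$ and $(g^*)'$ vanish to the
same order as $A$, because that root is real. Thus $A$ divides
$W(P,ff^*)=-(ff^*)^2(g-g^*)'$. Proposition 1 gives $P=0$, that is, $g=g^*$.
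Theorem 1 is proved.

\section{Enumeration and Bethe vectors}

\subsection{The number of classes}

Let $G$ be the Grassmannian of two-dimensional subspaces of the space of
polynomials of degree at most $d$; its dimension is $2d-2$.
We use the following consequence of Pieri's formula \cite[\S9.4]{Ful}.
If $E_j$ is a linear subspace of codimension $\mu_j+1$, then
$\Omega_j=\{V\in G:V\cap E_j\neq0\}$ is a subvariety of codimension $\mu_j$,
and the intersection number of $\Omega_1,\ldots,\Omega_s$ is $K_\mu$.
In particular, if these varieties are smooth and meet transversally at each
common point, then they have exactly $K_\mu$ common points.
\medskip

{\em Proof of Theorem 3.} Let $E_j$ consist of the polynomials divisible by
$(z-x_j)^{\mu_j+1}$. For a function as in the theorem, the numerator and
denominator span a space $V\in\bigcap\Omega_j$, and two functions give the
same $V$ exactly when they are equivalent.

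Conversely, let $V\in\bigcap\Omega_j$. For each $j$, take a basis of $V$ with
orders of vanishing $e_1<e_2$ at $x_j$. Then $e_2\geq\mu_j+1$, so the
Wronskian of $V$ vanishes at $x_j$ to order $e_1+e_2-1\geq\mu_j+e_1$.
This Wronskian is a non-zero polynomial of degree at most
$2d-2=\sum\mu_j$. Hence it is proportional to $\prod(z-x_j)^{\mu_j}$, and
$e_1=0$ at every $x_j$. It follows that the elements of $V$ have no common
root and that one of them has degree $d$. So $V$ comes from a function as in
the theorem.

It remains to check transversality at such a point $V$. Put $m=d-1$.
As $\infty$ is not a critical point, $V$ corresponds to a function $g$ of the
form (\ref{norm}), and is spanned by $(z-t_0)f$ and $f+(z-t_0)h$.
We have shown that $g=g^*$, so $f=f^*$.
Keep $t_0$ fixed. Every space near $V$ contains a unique monic polynomial of
degree $d$ vanishing at $t_0$, say $(z-t_0)\tilde f$, and a unique polynomial
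$\tilde f+(z-t_0)\tilde h$ with $\deg\tilde h<m$. Thus the $2m$ free
coefficients of $\tilde f$ and $\tilde h$ are local coordinates on $G$.
In these coordinates $\Omega_j$ is the set where
\begin{equation}\label{eqs}
\tilde g'(x_j)=\cdots=\tilde g^{(\mu_j)}(x_j)=0,\qquad
\tilde g=\frac1{z-t_0}+\frac{\tilde h}{\tilde f}.
\end{equation}
Altogether these are $2m$ equations, and we need their differentials at $V$
to be linearly independent.

A tangent vector at $V$ is a pair $(\dot f,\dot h)$ of polynomials of degree
less than $m$. The derivative of $\tilde g$ along it is $P/f^2$, where
$P=\dot hf-h\dot f$ has degree less than $2m$. If all the differentials
vanish on this vector, then $(P/f^2)'$ vanishes at each $x_j$ to order at
least $\mu_j$. So $A=\prod(z-x_j)^{\mu_j}$ divides $W(P,f^2)=W(P,ff^*)$,
and $P=0$ by Proposition 1. Since $f$ and $h$ are coprime, $f$ divides
$\dot f$. Therefore $\dot f=0$, and then $\dot h=0$.
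\done

\subsection{Relation to the Gaudin model}

This subsection records where the ingredients come from; the proofs do not
depend on it. If the pole $t_0$ is moved to infinity, then $g'$ becomes a
constant multiple of $A/f^2$, and the vanishing of its residues says that
$$\sum_{l\neq i}\frac2{t_i-t_l}=\sum_{j=1}^n\frac1{t_i-a_j},
\qquad 1\leq i\leq m,$$
where $l$ ranges from $1$ to $m$. These are the equilibrium equations of
\cite[\S2.2]{EG2}, and the Bethe equations of the $\mathfrak{sl}_2$ Gaudin
model \cite{SV}. Up to a common factor, the permanents $q_S$ are then the
coordinates of the Bethe vector, and $D_bQ=0$ corresponds to the known fact
that this vector is singular. The idea of deriving reality from a positive
form on the space of Bethe vectors belongs to Mukhin, Tarasov and Varchenko
\cite{MTV}, who apply it through the Gaudin Hamiltonians.

In the physics literature, scalar products of Bethe vectors are computed by
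passing to a ``dual state'', as we do in (\ref{dual}). This turns them into
permanents of Cauchy matrices, and then into determinants; see Faribault and
Schuricht \cite{FS}, and Claeys, Van Neck and De Baerdemacker \cite{CVD}.
For the history of (\ref{bor}) and for a proof by cancellation, see
\cite{Sin}. Lemma 2 states two standard facts about tensor powers of the
two-dimensional representation of $\mathfrak{sl}_2$. The first is also a case
of Gottlieb's theorem on the rank of inclusion matrices \cite{Got}.

What the present paper adds is the way these facts are combined.
Lemma 1, applied once to $g$ and once to $g-g^*$, takes the place of the
Hamiltonians, of the Bethe equations and of the general position arguments.
We do not know whether there is a similar proof for $p>2$.

\begin{thebibliography}{99}
\bibitem{Bor} C. W. Borchardt, Bestimmung der symmetrischen Verbindungen
vermittelst ihrer erzeugenden Function,
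{\em J. Reine Angew. Math.} 53 (1857) 193--198.
\bibitem{CVD} P. W. Claeys, D. Van Neck and S. De Baerdemacker,
Inner products in integrable Richardson--Gaudin models, arXiv:1706.05511.
\bibitem{EG1} A. Eremenko and A. Gabrielov, Rational functions with real
critical points and the B. and M. Shapiro conjecture in real enumerative
geometry, {\em Ann. Math.} 155 (2002) 105--129.
\bibitem{EG2} A. Eremenko and A. Gabrielov, Elementary proof of the
B. and M. Shapiro conjecture for rational functions, arXiv:math/0512370.
\bibitem{EGSV} A. Eremenko, A. Gabrielov, M. Shapiro and A. Vainshtein,
Rational functions and real Schubert calculus,
{\em Proc. Amer. Math. Soc.} 134 (2006) 949--957.
\bibitem{FS} A. Faribault and D. Schuricht, On the determinant
representations of Gaudin models' scalar products and form factors,
arXiv:1207.2352.
\bibitem{Ful} W. Fulton, {\em Young Tableaux,}
Cambridge University Press, Cambridge, 1997.
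\bibitem{Gold} L. Goldberg, Catalan numbers and branched coverings by the
Riemann sphere, {\em Adv. Math.} 85 (1991) 129--144.
\bibitem{Got} D. H. Gottlieb, A certain class of incidence matrices,
{\em Proc. Amer. Math. Soc.} 17 (1966) 1233--1237.
\bibitem{KP} S. N. Karp and K. Purbhoo, Universal Pl\"ucker coordinates for
the Wronski map and positivity in real Schubert calculus, arXiv:2309.04645.
\bibitem{LP} J. Levinson and K. Purbhoo, A topological proof of the
Shapiro--Shapiro conjecture, {\em Invent. Math.} 226 (2021) 521--578.
\bibitem{Lob} A. B. Lobato do Nascimento, A combinatorial presentation for
branched coverings of the 2-sphere, arXiv:2304.07207.
\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, The B. and M. Shapiro
conjecture in real algebraic geometry and the Bethe ansatz,
{\em Ann. Math.} 170 (2009) 863--881.
\bibitem{PW} E. Peltola and Y. Wang, Large deviations of multichordal
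SLE$_{0+}$, real rational functions, and zeta-regularized determinants of
Laplacians, {\em J. Eur. Math. Soc.} 26 (2024) 469--535.
\bibitem{Pur} K. Purbhoo, An identity in the Bethe subalgebra of
$\C[\mathfrak S_n]$, {\em Proc. London Math. Soc.} 127 (2023) 1247--1267.
\bibitem{SV} I. Scherbak and A. Varchenko, Critical points of functions,
$\mathfrak{sl}_2$ representations, and Fuchsian differential equations with
only univalued solutions, {\em Mosc. Math. J.} 3 (2003) 621--645.
\bibitem{Sin} D. Singer, A bijective proof of Borchardt's identity,
{\em Electron. J. Combin.} 11 (2004) R48.
\end{thebibliography}
\end{document}
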